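\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cC{\mathscr C}
\newcommand\cF{\mathscr F}
\newcommand\cN{\mathscr N}
\newcommand\cU{\mathscr U}
\newcommand\del{\partial}
\newcommand\one{\mathbf 1}
\newcommand\HA{H_A(\beta)}
\newcommand\tOm{\widetilde\Omega}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Nilsson bases without homogenization]{Nilsson bases for $A$-hypergeometric systems without homogenization}
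\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dickenstein, Mart\'inez and Matusevich proved that, for every parameter, the
formal Nilsson solutions of an $A$-hypergeometric system in the direction of a
perturbation of $(1,\dots,1)$ converge and account for all of its holomorphic
solutions. We give a short direct proof. Monodromy expands the holomorphic
solutions into logarithmic Laurent series, and a ratio estimate shows that
these series are one-sided. The argument uses no homogenization, no
regularity theorem and no comparison of ranks between different systems. It
also removes the hypothesis that the columns of $A$ span a strongly convex cone.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to solve a linear ordinary differential equation
near a regular singular point. Following Frobenius, one can construct formal
series and prove that they converge. Following Fuchs, one can start from the
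holomorphic solutions on a punctured disc, use monodromy to express them through
powers, logarithms and Laurent series, and prove that the Laurent series have
finite principal parts. For regular holonomic systems in several variables,
such expansions are provided by the theory of canonical series of Saito,
Sturmfels and Takayama (Chapter~2 in~\cite{SST}).

In this article we apply the second method directly to the systems of Gelfand,
Graev, Kapranov and Zelevinsky~\cite{GGZ,GKZ}, which need not be regular.

\begin{definition}
Let $D$ be the Weyl algebra in $x_1,\dots,x_n,\del_1,\dots,\del_n$, and put
$\theta_j=x_j\del_j$. Let $A=[a_{ij}]$ be a $d\times n$ integer matrix whose
columns span $\ZZ^d$, and let $L=\ker_\ZZ(A)$. Writing $u_+$ and $u_-$ for the
positive and negative parts of $u$, the \textbf{toric ideal} of $A$ is
\[
I_A=\langle \del^{u_+}-\del^{u_-}\mid u\in L\rangle\subset\CC[\del].
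\]
For $\beta\in\CC^d$, the \textbf{$A$-hypergeometric system} $\HA$ is the left
ideal of $D$ generated by $I_A$ and the \textbf{Euler operators}
$\sum_j a_{ij}\theta_j-\beta_i$, $1\le i\le d$.
\end{definition}

When $I_A$ is not homogeneous, formal series solutions of $\HA$ may diverge.
For generic $\beta$, Ohara and Takayama~\cite{OT} obtained a basis of convergent
series from a weight vector $w$ that is a perturbation of $\one=(1,\dots,1)$.
Dickenstein, Mart\'inez and Matusevich extended this to all $\beta$. Their main
result, Theorem~6.4 in~\cite{DMM}, says that for such $w$ the space
$\cN_w(\HA)$ of formal Nilsson solutions has dimension $\rank(\HA)$ and that its
elements have a common domain of convergence, provided the columns of $A$ span a
strongly convex cone.

The proof in~\cite{DMM} passes to a homogenized system in $n+1$ variables. That
system is regular by a theorem of Hotta~\cite{Hot}, so the theory of canonical
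series applies to it. A map between the two spaces of logarithmic series is
constructed, its image is found using standard pairs, and convergence is
transferred back by an induction on logarithmic degrees. Finally, the two ranks
are identified by Berkesch's Theorem~7.3 in~\cite{Ber}, which is where strong
convexity enters. In later work, Fern\'andez-Fern\'andez~\cite{FF} deformed the
parameter to obtain volume lower bounds for spaces of convergent Nilsson
solutions; these do not reach the rank when it exceeds the normalized volume of
$A$. Okuyama~\cite{Oku} has described the formal logarithmic solutions in a
generic direction for arbitrary $A$.

We prove the theorem for every $A$ and $\beta$, working with $\HA$ alone.
The proof rests on an elementary inequality for the leading monomials of a
Gr\"obner basis of $I_A$ (Lemma~\ref{lem:delta}), which we use twice. Applied to
cotangent vectors, it shows that an explicit Reinhardt domain contains no
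singular points. Applied to lattice vectors, it bounds the coefficients of the
Laurent expansions on that domain in terms of their neighbors, and this forces
the expansions to be one-sided. From the theory of $D$-modules we use only the
holonomicity of $\HA$ and the Cauchy--Kovalevskaya--Kashiwara theorem.

Several steps have precedents. The upper bound in Section~\ref{sec:formal} and
the normalization of series in Section~\ref{sec:main} adapt arguments from
Sections~2.2 and~2.5 in~\cite{SST}; see also Proposition~2.11 in~\cite{DMM}.
The expansion by monodromy is classical (compare Section~2.4 in~\cite{SST}).
Locating singularities by means of symbols goes back to~\cite{GKZ,Ado}. In toric
mirror symmetry, related coherence results near the large radius limit are due
to Iritani (Proposition~4.4 in~\cite{Iri}) and to Reichelt and Sevenheck
(Theorem~3.7 in~\cite{RS}). The link between hypergeometric series and Reinhardt
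domains free of singularities is a theme of Passare, Sadykov and
Tsikh~\cite{PST}. We prove each of these steps in the form we need.

The article has three further sections. Section~\ref{sec:formal} recalls the
definitions and shows that there are at most $\rank(\HA)$ independent one-sided
formal solutions. Section~\ref{sec:holo} produces that many convergent ones.
Section~\ref{sec:main} deduces the main result, Theorem~\ref{thm:main}, and
compares its domain of convergence with the one in~\cite{DMM}.

\section{Weight vectors and formal solutions}
\label{sec:formal}

Fix $A$ and $\beta$. We write $\NN=\{0,1,2,\dots\}$, and $\|\cdot\|$ denotes the
largest absolute value of the coordinates of a vector or of the coefficients of
a polynomial.

The ideal $\HA$ is holonomic by Theorem~3.9 in~\cite{Ado}, so its rank
\[
r=\rank(\HA)=\dim_{\CC(x)}\big(\CC(x)\otimes_{\CC[x]}D/\HA\big)
\]
is finite. A point $x\in\CC^n$ is \emph{nonsingular} if the principal symbols of
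the elements of $\HA$ have no common zero $(x,\eta)$ with $\eta\neq0$. The
Cauchy--Kovalevskaya--Kashiwara theorem (Theorem~1.4.19 in~\cite{SST}) states
that on the open set of nonsingular points the holomorphic solutions form a
local system of rank~$r$.

For $w\in\RR^n$, give $x^\mu\del^\nu$ the weight $w\cdot(\nu-\mu)$. The initial
form of an operator is the sum of its terms of largest weight. The initial forms
of the elements of $I_A$ and of $\HA$ generate the ideals
$\ini_w(I_A)\subset\CC[\del]$ and $\ini_{(-w,w)}(\HA)\subset D$. The following
notions are those of Definitions~2.4, 2.6 and~3.3 in~\cite{DMM}.

\begin{definition}
A strongly convex open rational polyhedral cone $\cC\subset\RR^n_{>0}$ is
\textbf{admissible} if $\ini_w(I_A)$ and $\ini_{(-w,w)}(\HA)$ are independent of
$w\in\cC$. A \textbf{weight vector} is an element of an admissible cone. It is a
\textbf{perturbation of $\one$} if that cone can be chosen with $\one$ in its
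closure.
\end{definition}

We write $\cC^*=\{u\in\RR^n\mid w'\cdot u\ge0\text{ for all }w'\in\cC\}$.

\begin{definition}
Let $w$ be a weight vector. A \textbf{basic Nilsson solution in the direction of
$w$} is a formal solution of $\HA$ of the form
\[
\sum_{u\in\cC^*\cap L}x^{v+u}p_u(\log x),
\]
where $v\in\CC^n$, $\cC$ is an admissible cone containing $w$, the $p_u$ are
polynomials of bounded degree, and $p_0\ne0$. These series span the space
$\cN_w(\HA)$ of \textbf{formal Nilsson solutions}.
\end{definition}

It is convenient to work in a larger space. Put $t=\log x$ and
$\Lambda_a=x^a\CC[t]$ for $a\in\CC^n$. A \emph{series} is any formal sum
$\phi=\sum_{a\in\CC^n}\phi_a$ with $\phi_a\in\Lambda_a$, and its \emph{support}
is $\{a\mid\phi_a\ne0\}$. The Weyl algebra acts termwise, with
\begin{equation}
\label{eq:action}
\del^\nu(x^ap)=x^{a-\nu}\,[a+\del_t]_\nu\,p,
\qquad\text{where}\quad
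[y]_\nu=\prod_{j=1}^n\prod_{k=0}^{\nu_j-1}(y_j-k).
\end{equation}
Applying the Euler operators to $x^ap$ and taking the part of top degree in $t$,
we see that
\begin{equation}
\label{eq:euler}
Aa=\beta\quad\text{for every $a$ in the support of a formal solution.}
\end{equation}

For $\omega\in\RR^n$, let $\cF_\omega$ be the space of formal solutions whose
support contains, for each $c\in\RR$, only finitely many $a$ with
$\re(\omega\cdot a)\le c$. A basic Nilsson solution with cone $\cC$ lies in
$\cF_\omega$ for all $\omega\in\cC$, because $\omega$ is positive on the nonzero
elements of the closed cone $\cC^*$.

Call $\omega$ \emph{irrational} if its coordinates are linearly independent over
$\QQ$. Such vectors are dense in $\RR^n$. Write a nonzero $P\in D$ as
$\sum_{m\in\ZZ^n}P_m$, where $P_m$ collects the terms $x^\mu\del^\nu$ with
$\mu-\nu=m$, so that $P_m\Lambda_a\subset\Lambda_{a+m}$. For irrational $\omega$,
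the initial form of $P$ is the unique nonzero $P_m$ with $\omega\cdot m$ least.

Now fix a weight vector $w$ and an admissible cone $\cC$ containing it. Let
$W_a$ be the subspace of $\Lambda_a$ annihilated by $\ini_{(-w,w)}(\HA)$, and let
$W=\bigoplus_aW_a$. The next lemma is a version of Theorems~2.2.1 and~2.5.5
in~\cite{SST}.

\begin{lemma}
\label{lem:upper}
Let $\omega\in\cC$ be irrational.
\begin{enumerate}
\item We have $\dim W\le r$.
\item If $\phi\in\cF_\omega$ and $a$ minimizes $\re(\omega\cdot a)$ on the
support of $\phi$, then $\phi_a\in W_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $h_0,\dots,h_r\in W$ are linearly independent. They are entire
functions of $t$, on which $\theta_j$ acts as $\del/\del t_j$. Their Taylor
series are independent, so there are $q_0,\dots,q_r\in\CC[\theta]$ such that
$\big[(q_ih_j)|_{t=0}\big]$ is the identity matrix. By the definition of $r$,
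there are polynomials $f_i(x)$, not all zero, with $\sum_if_i(x)q_i\in\HA$. The
initial form of this operator with respect to $\omega$ is $x^m\sum_ic_iq_i$, for
some $m$ and some constants $c_i$ that are not all zero. It annihilates each
$h_j$. Evaluating at $t=0$ gives $c_j=0$ for all $j$, a contradiction.

(2) Let $P\in\HA$ have initial form $P_{m_0}$. The component of $P\phi=0$ in
$\Lambda_{a+m_0}$ is $\sum_mP_m\phi_{a+m_0-m}$. If $P_m\ne0$ and $m\ne m_0$, then
$\omega\cdot(m_0-m)<0$, so $\phi_{a+m_0-m}=0$. Hence $P_{m_0}\phi_a=0$.
\end{proof}

Choose a linear projection $\pi_a$ of $\Lambda_a$ onto $W_a$ for each $a$, and
define
\begin{equation}
\label{eq:pi}
\pi(\phi)=\sum_a\pi_a(\phi_a)\in W.
\end{equation}
The sum is finite by part~(1). By part~(2), $\pi$ is injective on $\cF_\omega$
for every irrational $\omega\in\cC$.

\section{Series expansions of holomorphic solutions}
\label{sec:holo}

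In this section we construct $r$ convergent series solutions. We assume that
$w$ is a perturbation of $\one$, and that the admissible cone $\cC\ni w$ has
$\one$ in its closure.

\subsection{A domain without singular points}

An irrational vector in $\cC$ defines a term order on $\CC[\del]$, for which the
initial ideal of $I_A$ is $M=\ini_w(I_A)$. The reduced Gr\"obner basis of $I_A$
has the form $\{\del^{g_+}-\del^{g_-}\mid g\in G\}$ for a finite set
$G\subset L\smallsetminus\{0\}$, where the monomials $\del^{g_+}$ generate $M$ and
$\del^{g_-}\notin M$ (Chapter~4 in~\cite{Stu}). For any $w'\in\cC$, the initial
form of $\del^{g_+}-\del^{g_-}$ lies in the monomial ideal $M$, so it is
$\del^{g_+}$. This gives the first inequality below, and the second follows by
letting $w'$ tend to $\one$:
\begin{equation}
\label{eq:G}
w'\cdot g>0\quad\text{and}\quad \one\cdot g\ge0
\qquad(g\in G,\ w'\in\cC).
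\end{equation}

\begin{lemma}
\label{lem:delta}
There is $\delta\in(0,1]$ with the following property. For every $\xi\in\CC^n$
with $A\xi=0$ and $\|\xi\|=1$, some $g\in G$ satisfies $|\xi^{g_+}|\ge\delta$.
\end{lemma}

\begin{proof}
The columns of $A$ indexed by $\{j\mid\xi_j\ne0\}$ are linearly dependent, so some
nonzero $u\in L$ vanishes outside this set. One of $\del^{u_+}$ and $\del^{u_-}$
lies in $M$, and is therefore divisible by some $\del^{g_+}$. Then
$\xi^{g_+}\ne0$. Thus the continuous function $\max_{g\in G}|\xi^{g_+}|$ is
positive on the compact set of all such $\xi$.
\end{proof}

Define
\begin{equation}
\label{eq:Omega}
\Omega=\{x\in(\CC^*)^n\mid |x^g|<\delta\text{ for all }g\in G\}.
\end{equation}
Its preimage $\tOm$ under $t\mapsto x=e^t$ is given by the inequalities
$\re(g\cdot t)<\log\delta$. This set is convex, and by~\eqref{eq:G} it contains
$-sw$ for large $s$. So $\Omega$ is a nonempty Reinhardt domain with universal
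cover $\tOm$. Let $V$ be the space of holomorphic solutions of $\HA$ on $\tOm$,
that is, of multivalued solutions on $\Omega$.

\begin{lemma}
\label{lem:nonsingular}
Every point of $\Omega$ is nonsingular. Consequently $\dim V=r$.
\end{lemma}

\begin{proof}
Suppose that the principal symbols vanish at $(x,\eta)$, with $x\in\Omega$ and
$\eta\ne0$. Put $\xi_j=x_j\eta_j$, and rescale $\eta$ so that $\|\xi\|=1$. The
Euler operators give $A\xi=0$. For $g\in G$, the symbol of
$x^{g_+}(\del^{g_+}-\del^{g_-})$ is $\xi^{g_+}$ if $\one\cdot g>0$, and
$\xi^{g_+}-x^g\xi^{g_-}$ if $\one\cdot g=0$. By~\eqref{eq:G} there is no other
case. Hence $|\xi^{g_+}|\le|x^g|<\delta$ for all $g\in G$, contrary to
Lemma~\ref{lem:delta}.
\end{proof}

\subsection{Laurent expansions and their supports}

We first recall the classical monodromy argument.

\begin{lemma}
\label{lem:laurent}
The space $V$ has a basis each of whose elements is the sum of a formal solution
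\begin{equation}
\label{eq:laurent}
\phi=\sum_{u\in L}x^{v+u}p_u(t),
\end{equation}
where $v\in\CC^n$, $\deg p_u<r$, and $\sum_u\|p_u\|\,|x^u|$ converges locally
uniformly on $\Omega$.
\end{lemma}

\begin{proof}
The translations $t\mapsto t+2\pi ie_j$ act on $V$ by commuting automorphisms, so
$V$ is the direct sum of their joint generalized eigenspaces. Let $f$ be a column
vector whose entries form a basis of one of these. Taking logarithms of the
unipotent parts, we can write
\[
f(t+2\pi ie_j)=\exp\big(2\pi i(v_j+N_j)\big)f(t)
\]
with $v_j\in\CC$ and commuting nilpotent matrices $N_j$. Then
$\exp(-\sum_jt_j(v_j+N_j))f(t)$ is invariant under the translations, so it is a
single-valued holomorphic function on $\Omega$. As $\Omega$ is a Reinhardt
domain, this function has a Laurent expansion $\sum_{u\in\ZZ^n}c_ux^u$ that
converges absolutely and locally uniformly. Thus
\[
f=\sum_{u\in\ZZ^n}x^{v+u}\exp\Big(\sum_jt_jN_j\Big)c_u .
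\]
The exponential is a fixed matrix of polynomials of degree less than $r$, which
gives the assertions on degrees and convergence.

Each entry of $f$ is a finite sum $x^v\sum_bt^bF_b(x)$ with $F_b$ holomorphic on
$\Omega$. The Weyl algebra preserves such expressions and acts termwise on their
expansions. Such an expression is the zero function only if every $F_b$ is zero:
replacing $t$ by $t+2\pi ik$ in $\sum_bt^bF_b(x)$ gives a polynomial in $k$ that
vanishes on $\ZZ^n$. Hence the expansions of the entries of $f$ are formal
solutions. By~\eqref{eq:euler}, after shifting $v$ by an integer vector, only
indices $u\in L$ occur.
\end{proof}

The next statement is the key step. We write $\NN G$ for the monoid generated
by~$G$.

\begin{proposition}
\label{prop:support}
For each series $\phi$ in Lemma~\ref{lem:laurent}, there is a finite set
$F\subset L$ such that $p_u=0$ for all $u\notin F+\NN G$. In particular,
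$\phi\in\cF_\omega$ for every $\omega\in\cC$.
\end{proposition}

\begin{proof}
By~\eqref{eq:action}, the equation $\del^{g_+}\phi=\del^{g_-}\phi$ says that
\begin{equation}
\label{eq:recurrence}
[v+u+\del_t]_{g_+}\,p_u=[v+u-g+\del_t]_{g_-}\,p_{u-g}
\qquad(u\in L,\ g\in G).
\end{equation}
Given a nonzero $u\in L$, put $s=\|u\|\ge1$ and $\xi=u/s$. By
Lemma~\ref{lem:delta}, choose $g\in G$ with $|\xi^{g_+}|\ge\delta$.

The operators $\del/\del t_j$ are bounded on the finite-dimensional space of
polynomials of degree less than $r$. On this space, each linear factor
in~\eqref{eq:recurrence} is therefore of the form $s(\xi_j+O(1/s))$ in operator
norm. There are $k=\one\cdot g_+$ factors on the left, and their product is
$s^k(\xi^{g_+}+O(1/s))$. By~\eqref{eq:G} there are at most $k$ factors on the
right, so their product has norm at most $s^k(1+O(1/s))$. It follows that
\[
(\delta-C/s)\,\|p_u\|\le(1+C/s)\,\|p_{u-g}\|,
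\]
where $C$ is independent of $u$ because $G$ is finite. Hence there is a finite
set $F\subset L$ such that
\begin{equation}
\label{eq:ratio}
\|p_u\|\le\frac2\delta\,\max_{g\in G}\|p_{u-g}\|
\qquad(u\in L\smallsetminus F).
\end{equation}

Fix $x\in\Omega$ with $|x^g|\le\delta/4$ for all $g\in G$; we may take $-\log x$
to be a large multiple of $w$. The numbers $m_u=\|p_u\|\,|x^u|$ are bounded by
Lemma~\ref{lem:laurent}, and~\eqref{eq:ratio} gives
$m_u\le\frac12\max_gm_{u-g}$ for $u\notin F$. The set
$B=L\smallsetminus(F+\NN G)$ is disjoint from $F$ and is closed under subtracting
elements of $G$. Therefore
\[
\sup_{u\in B}m_u\le\tfrac12\sup_{u\in B}m_u,
\]
and so $p_u=0$ for $u\in B$. The last assertion holds because $\omega\cdot g>0$
for all $g\in G$.
\end{proof}

\section{Convergence and dimension of the space of Nilsson solutions}
\label{sec:main}

The main result now follows by counting dimensions. No convexity assumption is
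made on the columns of $A$.

\begin{theorem}
\label{thm:main}
Let $\beta\in\CC^d$ be arbitrary, and let $w$ be a weight vector for $\HA$ that
is a perturbation of $(1,\dots,1)$. Every element of $\cN_w(\HA)$ converges
absolutely and locally uniformly on the universal cover of the domain $\Omega$
in~\eqref{eq:Omega}, and summation is an isomorphism from $\cN_w(\HA)$ onto the
space of multivalued holomorphic solutions on $\Omega$. In particular,
\[
\dim_\CC\cN_w(\HA)=\rank(\HA).
\]
\end{theorem}

\begin{proof}
Keep the cone $\cC$ of Section~\ref{sec:holo}. Let $S$ be the span of the $r$
series in Lemma~\ref{lem:laurent}. Their sums form a basis of $V$, so summation
is an isomorphism $S\to V$. It suffices to show that $\cN_w(\HA)=S$.

Let $\omega\in\cC$ be irrational. Proposition~\ref{prop:support}, the injection
$\pi$ in~\eqref{eq:pi}, and Lemma~\ref{lem:upper}(1) give
\[
r=\dim S\le\dim\cF_\omega\le\dim W\le r.
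\]
Hence $S=\cF_\omega$ for every such $\omega$, and $\pi\colon S\to W$ is bijective.

A basic Nilsson solution in the direction of $w$, with cone $\cC'$, lies in
$\cF_\omega$ for any irrational $\omega$ in the open neighborhood $\cC\cap\cC'$
of $w$. Thus $\cN_w(\HA)\subset S$.

Conversely, $S$ is spanned by the series $\phi=\pi^{-1}(h)$ with $v\in\CC^n$ and
$0\ne h\in W_v$. We show that these are basic. The part of $\phi$ supported on
$v+\ZZ^n$ is also in $\cF_\omega$ and also has image $h$, so it equals $\phi$.
By~\eqref{eq:euler}, the support of $\phi$ then lies in $v+L$. If
$\omega\in\cC$ is irrational and $a$ minimizes $\re(\omega\cdot a)$ on the
support, Lemma~\ref{lem:upper}(2) gives $\pi_a(\phi_a)=\phi_a\ne0$. Since
$\pi(\phi)\in W_v$, this forces $a=v$. So $\phi_v\ne0$, and each $v+u$ in the
support satisfies $\omega\cdot u\ge0$ for all irrational $\omega\in\cC$. By
density, $u\in\cC^*$. Finally, the logarithmic degrees of $\phi$ are less than
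$r$, since $\phi\in S$. Hence $\phi$ is basic, and $S\subset\cN_w(\HA)$.
\end{proof}

The space $S$ does not depend on the choice of $w$ in $\cC$, so neither does
$\cN_w(\HA)$. We may therefore move $w$ within $\cC$, as is also done in
Remark~3.2 of~\cite{DMM}, and take it to be irrational.

In~\cite{DMM} the domain of convergence is written in terms of a $\ZZ$-basis
$\gamma_1,\dots,\gamma_{n-d}$ of $L$ with $w\cdot\gamma_i>0$. On the torus, where
the series are defined, it reads
\[
\cU_{w,\varepsilon}=\{x\in(\CC^*)^n\mid|x^{\gamma_i}|<\varepsilon_i
\text{ for }i=1,\dots,n-d\}.
\]
Our domain contains one of this form.

\begin{corollary}
\label{cor:U}
With $w\in\cC$ taken irrational, there is a $\ZZ$-basis of $L$ with
$w\cdot\gamma_i>0$ for which every element of $\cN_w(\HA)$ converges on
$\cU_{w,\varepsilon}$, where $\varepsilon=(\delta,\dots,\delta)$.
\end{corollary}

\begin{proof}
The real linear forms on $L$ that are nonnegative on $G$ form a rational
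polyhedral cone $K$, which has $w|_L$ in its interior. Such a cone is a union of
cones generated by bases of the dual lattice (Section~2.6 in~\cite{Ful}). Choose
one containing $w|_L$, and let $\gamma_1,\dots,\gamma_{n-d}$ be the dual basis of
$L$. Then $w\cdot\gamma_i\ge0$, with strict inequality because $w$ is irrational.
Each $g\in G$ is a nonzero $\NN$-linear combination of the $\gamma_i$, so
$\cU_{w,\varepsilon}\subset\Omega$.
\end{proof}

\begin{remark}
If one prefers not to move $w$, one can choose a rational simplicial cone in $K$
with $w|_L$ in its interior. Its dual is generated by linearly independent
$\gamma_i\in L$ with $w\cdot\gamma_i>0$, which span a sublattice of finite index.
Again $\cU_{w,\varepsilon}\subset\Omega$ for small $\varepsilon$.
\end{remark}

The basis in Theorem~6.4 of~\cite{DMM} must be understood as suitably chosen, as
it is in Corollary~\ref{cor:U}. The inequalities $w\cdot\gamma_i>0$ alone do not
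suffice.

\begin{example}
Let
\[
A=\begin{bmatrix}1&1&0&0\\0&0&1&1\end{bmatrix},\qquad\beta=(-1,-1),
\]
and let $w$ be a perturbation of $\one$ with $w_2>w_1$ and $w_4>w_3$. Then $G$
consists of $g_1=(-1,1,0,0)$ and $g_2=(0,0,-1,1)$, and we can take $\delta=1$.
The basic Nilsson solution
\[
\frac1{x_1x_3}\sum_{j,k\ge0}(-x^{g_1})^j(-x^{g_2})^k
=\frac1{(x_1+x_2)(x_3+x_4)}
\]
has exactly $\Omega$ as its domain of convergence in the torus. The basis
$\gamma_1=g_1$, $\gamma_2=g_1+g_2$ satisfies $w\cdot\gamma_i>0$. However, for
this basis every $\cU_{w,\varepsilon}$ contains points with $|x^{g_2}|>1$, where
the series diverges.
\end{example}

\end{document}
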